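\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}
\title{Conditional probabilities of equilibrium measures on arbitrary subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\htop}{h_{\mathit{top}}}

\begin{document}

\begin{abstract}
On a subshift which is not of finite type, an equilibrium measure need
not be Gibbs. We determine its conditional probabilities for every
subshift over a countable amenable group and every continuous potential:
they are limits of Gibbs distributions on sparse arrays of windows. For
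potentials with summable variation this gives a necessary and sufficient
condition for the Gibbs property. It also shows that equilibrium measures
satisfy a convex relaxation of the Gibbs equations, which characterizes
them under Dobru\v{s}in's condition $(D)$.

The relaxation is needed even for strongly irreducible subshifts. It
fails over every non-amenable group, although the inequality for a single
replacement of patterns extends to sofic groups. As applications, we
prove the full Lanford-Ruelle theorem for Kalikow-type shifts with
unconstrained scenery, for $\beta$-shifts and for the Dyck shift.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems connect the variational and the local descriptions
of equilibrium. Lanford and Ruelle \cite{LR} showed that equilibrium
measures on a subshift of finite type are Gibbs, and Dobru\v{s}in
\cite{Dob} proved a converse under a mixing condition. For general
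subshifts the first theorem is false. Meyerovitch \cite[Theorem 3.1]{Mey}
found a part of it which holds on every $\ZZ^d$-subshift: the Gibbs
identity for two patterns that are interchangeable in every context. This
was extended to amenable groups and random environments by Barbieri,
G\'omez, Marcus and Taati \cite{BGMT}, and to sofic groups by Barbieri and
Meyerovitch \cite{BM}. If the replacement is always possible in one
direction only, the identity becomes an inequality. This is due to
Garc\'ia-Ramos and Pavlov \cite{GP} for measures of maximal entropy, and to
Hedges \cite{Hed} for equilibrium measures over amenable groups.

These results constrain the conditional probabilities of an equilibrium
measure, but do not determine them. We give a formula which does, with no
hypothesis on the subshift. Here is its simplest case. Let $\mu$ be a
measure of maximal entropy on $X\subset\Sigma^\ZZ$, and let $F$ be finite.
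Erase $x\in X$ on $F,F+N,\ldots,F+jN$, choose an admissible refilling
uniformly, and let $p_{N,j}(v\mid x)$ be the probability that $v$ appears
on $F$. The Gibbs property asks that $\mu(v\mid x_{F^c})$ be the term with
$j=0$. What is always true is that
\[
\lim_{N\to\infty}\ \limsup_{k\to\infty}\ \frac1k\sum_{j=0}^{k-1}
\int\bigl|\mu(v\mid x_{F^c})-p_{N,j}(v\mid x)\bigr|\,d\mu(x)=0 .
\]

Section \ref{sec:prelim} contains the definitions. Section \ref{sec:main}
proves the formula for all amenable groups and all continuous potentials.
From it we derive an exact criterion for the Gibbs property, and versions
of both classical theorems for ``convex-Gibbs'' measures. The theorems of
Meyerovitch and Hedges are special cases.

The next two sections show that the natural stronger statements are false.
In Section \ref{sec:examples} we construct a measure of maximal entropy
which is Gibbs for the wrong potential, and a strongly irreducible
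subshift on which the Lanford-Ruelle theorem fails. Section
\ref{sec:sofic} shows that the convex-Gibbs theorem holds exactly for
amenable groups, and extends Hedges's inequality to sofic groups.

Sections \ref{sec:kalikow}--\ref{sec:dyck} return to the three families
studied in \cite{Mey}. There the Gibbs property was obtained for constant
potentials on Kalikow-type shifts, for H\"older potentials on
$\beta$-shifts, and for single-site potentials on the Dyck shift. We
obtain it for all potentials with summable variation.

\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{The Gibbs relation}
Let $G$ be a countably infinite group, amenable except in Section
\ref{sec:sofic}, and let $\Sigma$ be a finite set. The group acts on
$\Sigma^G$ by $(T_gx)_h=x_{hg}$. A \emph{subshift} is a nonempty closed
invariant set $X\subset\Sigma^G$. Write $x\sim_\Lambda y$ if $x$ and $y$
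agree outside $\Lambda$. The \emph{Gibbs relation} $\T$ consists of the
pairs of points of $X$ with $x\sim_\Lambda y$ for some finite $\Lambda$.

For finite $F$ and $v\in\Sigma^F$, let $[v]$ be the cylinder of $v$, and
let $vx$ be $x$ with its pattern on $F$ replaced by $v$. Put
\[
A_F(x)=\{v\in\Sigma^F: vx\in X\},\qquad E(v)=\{x_{F^c}: vx\in X\}.
\]
The \emph{topological Gibbs relation} of \cite{Mey} consists of the pairs
$(vx,wx)\in\T$ with $E(v)=E(w)$. Since $X$ is closed, for every $x$ and
$F$ there is a finite $K$ such that
\begin{equation}\label{eq:closed}
A_F(z)\subset A_F(x)\quad\text{whenever } z_{K\setminus F}=x_{K\setminus F}.
\end{equation}

\subsection{Functions with summable oscillation}
Write $f\in\SO(X)$ if there is a nonnegative $\delta\in\ell^1(G)$ with
\[
|f(x)-f(y)|\le\sum_{g:\,x_g\ne y_g}\delta(g)\qquad(x,y\in X).
\]
This class contains the functions with $d$-summable variation on $\ZZ^d$:
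let $\delta(g)$ be the oscillation of $f$ over pairs that agree at all
sites of norm less than $\|g\|_\infty$. The same choice handles summable
variation along an exhaustion of $G$, as in \cite{Hed}. The class also
contains $\sum_{A\ni1_G}\Phi_A/|A|$ for an absolutely summable interaction
$\Phi$. We extend $f\in\SO(X)$ to $\Sigma^G$, with the same $\delta$, by
the formula $\min_{y\in X}\bigl(f(y)+\sum_{x_g\ne y_g}\delta(g)\bigr)$.

For $f\in C(X)$ and finite $B$ put $S_Bf=\sum_{g\in B}f\circ T_g$ and
$\Psi^B(x,y)=S_Bf(y)-S_Bf(x)$. If $f\in\SO(X)$ and $x\sim_\Lambda y$, then
\begin{equation}\label{eq:osc}
|f(T_gx)-f(T_gy)|\le\sum_{u\in\Lambda}\delta(ug^{-1}).
\end{equation}
So for finite $\Lambda$ we may also take $B=G$. We then omit the
superscript, here and below. The cocycle $\Psi$ satisfies
$|\Psi(x,y)|\le|\Lambda|\,\|\delta\|_1$, and $x\mapsto\Psi(vx,wx)$ is
continuous on $\Sigma^G$.

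\subsection{Gibbs kernels and Gibbs measures}
For finite $\Lambda$ and $x,y\in X$ with $y\sim_\Lambda x$, define
\[
Z^B_\Lambda(x)=\sum_{y'\in X,\ y'\sim_\Lambda x}e^{\Psi^B(x,y')},\qquad
\gamma^B_\Lambda(y\mid x)=\frac{e^{\Psi^B(x,y)}}{Z^B_\Lambda(x)} .
\]
The probability $\gamma^B_\Lambda(\cdot\mid x)$ depends only on
$x_{\Lambda^c}$. For $F\subset\Lambda$ let
$\gamma^B_{\Lambda,F}(\cdot\mid x)$ be its marginal on $\Sigma^F$, and
identify $\gamma_{F,F}$ with $\gamma_F$. Conditioning on the coordinates
outside $F$ gives
\begin{equation}\label{eq:consistent}
\gamma_{\Lambda,F}(\cdot\mid x)=
\sum_{z\in X,\ z\sim_\Lambda x}\gamma_\Lambda(z\mid x)\,\gamma_F(\cdot\mid z).
\end{equation}

For a probability measure $\mu$ on $X$, let $\mu_F(\cdot\mid x)$ be the
conditional distribution of $x_F$ given $x_{F^c}$. The measure is
\emph{Gibbs} for $f\in\SO(X)$ if $\mu_F=\gamma_F$ almost everywhere, for
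every finite $F$. Equivalently, $\mu$ is $\T$-nonsingular with
Radon-Nikodym cocycle $e^\Psi$ \cite{BoM}. It is \emph{topologically
Gibbs} if the latter holds for the topological Gibbs relation.

The kernel $\gamma_F$ is in general discontinuous. As is done for
discontinuous vector fields, we replace its value at $x$ by a convex set:
\[
\cH_F(x)=\bigcap_{K\text{ finite}}\overline{\operatorname{conv}}\,
\{\gamma_F(\cdot\mid z): z\in X,\ z_{K\setminus F}=x_{K\setminus F}\}.
\]
Call $\mu$ \emph{convex-Gibbs} for $f$ if $\mu_F(\cdot\mid x)\in\cH_F(x)$
almost everywhere, for every finite $F$. On a subshift of finite type,
$\cH_F(x)=\{\gamma_F(\cdot\mid x)\}$, so the two notions agree.

\subsection{Pressure and equilibrium}
For an invariant measure $\mu$, let $H(A)$ be the entropy of $x_A$, and
$H(A\mid A')$ its conditional entropy given $x_{A'}$. Let $\KL$ denote
relative entropy. Put
\[
\cZ(B)=\sum_{p\in\Sigma^B,\ [p]\cap X\ne\emptyset}\
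\sup_{[p]\cap X}e^{S_Bf}.
\]
Along any left F{\o}lner sequence, $H(B)/|B|$ tends to the entropy
$h(\mu)$, and $|B|^{-1}\log\cZ(B)$ tends to the pressure $P(f)$. By the
variational principle, $P(f)$ is the maximum of $h(\mu)+\int f\,d\mu$ over
invariant $\mu$ \cite{MO}. The maximizers are the \emph{equilibrium
measures}. We also use that $H(B)\ge|B|\,h(\mu)$ for every finite $B$
\cite{DFR}. Write
\[
\Delta(B)=\log\cZ(B)-|B|\,P(f).
\]

A \emph{sparse sequence} consists of finite sets $K_n\uparrow G$, $B_n$
and ordered sets $C_n$, such that the translates $K_nc$, $c\in C_n$, are
disjoint subsets of $B_n$, and $\Delta(B_n)/|C_n|\to0$. Sparse sequences
exist. Indeed, for fixed $K$ a maximal disjoint family of translates of
$K$ in a F{\o}lner set $B$ has at least $(1-o(1))|B|/|K|^2$ members, while
$\Delta(B)=o(|B|)$. The notion depends only on $X$ and $f$.

\section{The Dobru\v{s}in and Lanford-Ruelle theorems without finite type}
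\label{sec:main}

A subshift satisfies \emph{condition $(D)$} if there are a F{\o}lner
sequence $F_n$ and sets $F_n'\subset F_n$, with $|F_n'|/|F_n|\to1$, such
that for all $x,y\in X$ some point of $X$ agrees with $x$ on $F_n'$ and
with $y$ outside $F_n$. Strongly irreducible subshifts have this property.
We first recall the known results, for $f$ with summable variation.

\begin{thm*}[Dobru\v{s}in \cite{Dob}, Lanford-Ruelle \cite{LR}]
Let $G=\ZZ^d$. Under condition $(D)$, invariant Gibbs measures are
equilibrium measures. On a subshift of finite type, equilibrium measures
are Gibbs.
\end{thm*}

\begin{thm*}[Hedges \cite{Hed}]
If $\mu$ is an equilibrium measure and $E(v)\subset E(w)$, then almost
everywhere
\begin{equation}\label{eq:two}
\mu_F(v\mid x)\le e^{\Psi(wx,vx)}\mu_F(w\mid x).
\end{equation}
\end{thm*}

Applying \eqref{eq:two} in both directions shows that equilibrium measures
are topologically Gibbs, which is the main theorem of \cite{Mey}. Our main
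result is the following estimate.

\begin{thm}\label{thm:main}
Let $X$ be a subshift over a countable amenable group, let $f\in C(X)$,
and let $\mu$ be an equilibrium measure for $f$. Let $F\subset K$ and $B$
be finite, and suppose that $Kc_1,\ldots,Kc_k$ are disjoint subsets of
$B$. Put $\Lambda_j=F\{c_1,\ldots,c_j\}c_j^{-1}$ and $B_j=Bc_j^{-1}$. Then
\[
\frac1k\sum_{j=1}^k\int
\KL\bigl(\mu_F\,\|\,\gamma^{B_j}_{\Lambda_j,F}\bigr)\,d\mu
\le\frac{\Delta(B)}{k}+H(F\mid K\setminus F)-H(F\mid F^c).
\]
If $f\in\SO(X)$, the same holds for the kernels $\gamma_{\Lambda_j,F}$,
after adding $\tau(K)=\sum_{u\in F}\sum_{g\notin K}\delta(ug^{-1})$ to the
right side.
\end{thm}

\begin{proof}
The use of a chain rule along a sparse array comes from the classical
proof that zero relative entropy implies the Gibbs property
\cite[Theorem 15.37]{Geo}. That proof was adapted in \cite{FLR,KLR} to
kernels which are continuous in a given direction or almost everywhere. We
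assume neither continuity nor the existence of a reference Gibbs measure.

Let $M_j=F\{c_1,\ldots,c_j\}$, $M_0=\emptyset$ and $M=M_k$. We compute
$\int\log Z^B_M\,d\mu$ and then bound it.

The ratio $Z^B_{M_{j-1}}(x)/Z^B_{M_j}(x)$ is the probability, under
$\gamma^B_{M_j}(\cdot\mid x)$, of agreeing with $x$ on $Fc_j$. Translating
by $c_j$ and using the invariance of $\mu$, we get
\[
\int\log\frac{Z^B_{M_j}}{Z^B_{M_{j-1}}}\,d\mu
=-\int\log\gamma^{B_j}_{\Lambda_j,F}(x_F\mid x)\,d\mu(x).
\]
The vector $\gamma^{B_j}_{\Lambda_j,F}(\cdot\mid x)$ depends only on
$x_{F^c}$. So the right side is $H(F\mid F^c)$ plus the mean relative
entropy of $\mu_F$ with respect to this vector. Summing over $j$,
\begin{equation}\label{eq:chain}
\int\log Z^B_M\,d\mu=kH(F\mid F^c)+\sum_{j=1}^k\int
\KL\bigl(\mu_F\,\|\,\gamma^{B_j}_{\Lambda_j,F}\bigr)\,d\mu .
\end{equation}

For $q\in\Sigma^{B\setminus M}$, let $W(q)$ be the sum of the terms of
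$\cZ(B)$ whose pattern extends $q$. Distinct points $y\sim_Mx$ have
distinct patterns on $B$, so
$Z^B_M(x)\le e^{-S_Bf(x)}W(x_{B\setminus M})$. Jensen's inequality gives
\[
\int\log W(x_{B\setminus M})\,d\mu+H(B\setminus M)
\le\log\sum_qW(q)=\log\cZ(B).
\]
Also $H(B\setminus M)=H(B)-H(M\mid B\setminus M)$, and
$H(B)+|B|\int f\,d\mu\ge|B|P(f)$ because $\mu$ is an equilibrium measure.
Therefore
\begin{equation}\label{eq:upper}
\int\log Z^B_M\,d\mu\le\Delta(B)+H(M\mid B\setminus M)
\le\Delta(B)+kH(F\mid K\setminus F).
\end{equation}
The last step uses subadditivity and
$(K\setminus F)c_j\subset B\setminus M$. Together, \eqref{eq:chain} and
\eqref{eq:upper} prove the first assertion.

If $f\in\SO(X)$, then \eqref{eq:chain} also holds without superscripts. By
\eqref{eq:osc} and $Kc_j\subset B$, we have
$|\Psi(x,y)-\Psi^B(x,y)|\le k\tau(K)$ whenever $x\sim_My$. Hence
$\log Z_M\le\log Z_M^B+k\tau(K)$, and the second assertion follows.
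\end{proof}

As $K\uparrow G$, we have $\tau(K)\to0$, and
$H(F\mid K\setminus F)\to H(F\mid F^c)$ by martingale convergence.
Pinsker's inequality now gives the formula for $\mu_F$.

\begin{cor}\label{cor:formula}
Let $f\in C(X)$ and fix a sparse sequence. Define $\Lambda_{n,j}$ and
$B_{n,j}$ from $C_n$ and $B_n$ as above. For every equilibrium measure
$\mu$ and every finite $F$,
\[
\lim_{n\to\infty}\frac1{|C_n|}\sum_{j=1}^{|C_n|}\int
\bigl\|\mu_F-\gamma^{B_{n,j}}_{\Lambda_{n,j},F}\bigr\|_1\,d\mu=0 .
\]
For $f\in\SO(X)$ the superscripts may be omitted.
\end{cor}

For $G=\ZZ$ and $f\in\SO(X)$, apply Theorem \ref{thm:main} with
$K=(-N/2,N/2)$, $B=[0,(k+1)N]$ and the points $N,2N,\ldots,kN$, in
decreasing or increasing order. For either sign this gives
\begin{equation}\label{eq:Z}
\lim_{N\to\infty}\ \limsup_{k\to\infty}\ \frac1k\sum_{j=0}^{k-1}\int
\bigl\|\mu_F-\gamma_{F\pm\{0,N,\ldots,jN\},F}\bigr\|_1\,d\mu=0 .
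\end{equation}

We can also say exactly when the classical conclusion holds.

\begin{cor}\label{cor:criterion}
Let $\mu$ be an equilibrium measure for $f\in\SO(X)$. Along any sparse
sequence,
\[
\int\KL(\mu_F\,\|\,\gamma_F)\,d\mu=\int\log Z_F\,d\mu
-\lim_{n\to\infty}\frac1{|C_n|}\int\log Z_{FC_n}\,d\mu .
\]
Thus $\mu$ is Gibbs if and only if the right side vanishes for every
finite $F$.
\end{cor}

\begin{proof}
By \eqref{eq:chain} and Theorem \ref{thm:main}, the limit equals
$H(F\mid F^c)$. Now use \eqref{eq:chain} with $k=1$.
\end{proof}

For $f=0$, $Z_\Lambda(x)$ counts the admissible refillings of $\Lambda$.
So a measure of maximal entropy is Gibbs precisely when these counts are
asymptotically multiplicative over sparse arrays, in logarithmic mean.

\begin{thm}\label{thm:convex}
Let $X$ be a subshift over a countable amenable group, and let
$f\in\SO(X)$. Every equilibrium measure for $f$ is convex-Gibbs. If $X$
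satisfies condition $(D)$, then conversely every invariant convex-Gibbs
measure is an equilibrium measure.
\end{thm}

\begin{proof}
By Corollary \ref{cor:formula} we can choose $j_n$ and pass to a
subsequence so that $\gamma_{\Lambda_{n,j_n},F}\to\mu_F$ almost
everywhere. Since $\Lambda_{n,j}\cap K_n=F$, equation
\eqref{eq:consistent} expresses $\gamma_{\Lambda_{n,j_n},F}(\cdot\mid x)$
as an average of vectors $\gamma_F(\cdot\mid z)$ with
$z_{K_n\setminus F}=x_{K_n\setminus F}$. So the limit lies in $\cH_F(x)$.

For the converse, take $F=F_n$ and $F'=F_n'$ as in condition $(D)$. By
\eqref{eq:osc} and the F{\o}lner property, the following hold uniformly.
If $y\sim_Fz$, then $\Psi(z,y)=\Psi^F(z,y)+o(|F|)$. If $y_{F'}=z_{F'}$,
then $\Psi^F(z,y)=o(|F|)$. By $(D)$, every pattern of $X$ on $F'$ occurs
in some point $y\sim_Fz$ of $X$. Hence
\[
\sum_{y\in X,\ y\sim_Fz}e^{S_Ff(y)}
\ge|\Sigma|^{-|F\setminus F'|}\,\cZ(F)\,e^{-o(|F|)}=e^{|F|P(f)-o(|F|)} .
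\]
It follows that, for all $z\in X$ and all patterns $v$ of $X$ on $F$,
\[
\log\gamma_F(v\mid z)\le\sup_{[v]\cap X}S_Ff-|F|P(f)+o(|F|).
\]
The bound does not depend on $z$, so it holds for every vector in
$\cH_F(x)$. For an invariant convex-Gibbs measure we obtain
\[
H(F)\ge H(F\mid F^c)=-\int\log\mu_F(x_F\mid x)\,d\mu
\ge|F|\Bigl(P(f)-\int f\,d\mu\Bigr)-o(|F|).
\]
Divide by $|F|$ and let $n\to\infty$.
\end{proof}

The next corollary is the form used in applications. Fix $F$. A property
of $z\in X$ holds \emph{near $x$} if, for some finite $K$, it holds
whenever $z_{K\setminus F}=x_{K\setminus F}$. For $G=\ZZ$, it holds
\emph{for right perturbations of $x$} if, for all large $N$, it holds
whenever $z$ agrees with $x$ outside $F+\{0,N,2N,\ldots\}$. Left
perturbations are defined with $-N$ in place of $N$.

\begin{cor}\label{cor:stable}
Let $\mu$ be an equilibrium measure for $f\in\SO(X)$. For almost every
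$x$ the following hold.
\begin{enumerate}
\item[(a)] If real numbers $(a_v)_{v\in\Sigma^F}$ satisfy
$\sum_{v\in A_F(z)}a_v\ge0$ near $x$, then
$\sum_va_ve^{-\Psi(x,vx)}\mu_F(v\mid x)\ge0$.
\item[(b)] If $A_F(z)\supset A_F(x)$ near $x$, then
$\mu_F(\cdot\mid x)=\gamma_F(\cdot\mid x)$.
\end{enumerate}
For $G=\ZZ$, it suffices that the hypothesis hold for right perturbations
of $x$, or for left perturbations of $x$.
\end{cor}

\begin{proof}
For almost every $x$, the vector $\mu_F(\cdot\mid x)$ is a limit of
averages of vectors $\gamma_F(\cdot\mid z)$, where $z$ tends to $x$
outside $F$. For $G=\ZZ$, \eqref{eq:Z} and \eqref{eq:consistent} allow us
to use only right, or only left, perturbations.

For (a), put $u=x_F$ and $\ell_z(p)=\sum_va_ve^{-\Psi(uz,vz)}p(v)$. Then
$\ell_z(\gamma_F(\cdot\mid z))$ is a positive multiple of
$\sum_{v\in A_F(z)}a_v$, and $\ell_z\to\ell_x$ by continuity of $\Psi$.
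For (b), \eqref{eq:closed} gives $A_F(z)=A_F(x)$ eventually, so
$\gamma_F(\cdot\mid z)\to\gamma_F(\cdot\mid x)$.
\end{proof}

In particular, if $E(v)\subset E(w_1)\cup\cdots\cup E(w_m)$, then almost
everywhere
\begin{equation}\label{eq:many}
\mu_F(v\mid x)\le\sum_{i=1}^me^{\Psi(w_ix,vx)}\mu_F(w_i\mid x).
\end{equation}
The case $m=1$ is \eqref{eq:two}. Section \ref{sec:sofic} shows that
\eqref{eq:many} is not a formal consequence of that case.

\section{Two subshifts with non-Gibbs measures of maximal entropy}
\label{sec:examples}

The counterexample in \cite{Mey} is singular with respect to $\T$, and
becomes conformal once a null set is removed. One might hope that this is
the only way in which the Lanford-Ruelle theorem can fail. It is not.

\begin{prop}\label{prop:wrong}
Let $0<\lambda<1$, and let $N(k)\to\infty$ be positive integers. There are
a $\ZZ$-subshift $X\subset Y\times\{0,1\}^\ZZ$ and a measure of maximal
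entropy $\mu$ on $X$ with the following properties.
\begin{enumerate}
\item The measure $\mu$ is Gibbs for $(y,x)\mapsto x_0\log\lambda$, and
$\mu(x_0=1)>0$. So it is $\T$-nonsingular, but it is not invariant under
the restriction of $\T$ to any set of full measure.
\item At almost every point, the kernels of $f=0$ satisfy
$\gamma_{\{0,N(k),\ldots,jN(k)\},\{0\}}=\gamma_{\{0\}}$ for all large $k$
and all $j<k$.
\end{enumerate}
\end{prop}

Thus \eqref{eq:two} can be strict by any factor. Moreover, the iterated
limit in \eqref{eq:Z} cannot be replaced by a diagonal limit chosen
independently of $X$.

\begin{proof}
Let $Y$ be the period-doubling subshift. It is uniquely ergodic, has zero
entropy, and factors onto the dyadic odometer, injectively off a null set.
So each $y\in Y$ determines, continuously and equivariantly, nested
partitions of $\ZZ$ into blocks of lengths $2,4,8,\ldots$. Almost every
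$y$ is alone in its $\T$-class, since $\T$-equivalent points have the same
image in the odometer.

Put $\epsilon_j=2^{-j}\lambda/4$. We construct powers of two
$\ell_0<\ell_1<\cdots$ and sets $W_j\subset\{0,1\}^{\ell_j}$, starting from
$\ell_0=1$ and $W_0=\{0,1\}$. Let $|w|$ be the number of ones in $w$. Let
$\nu_j$ be the probability on $W_j$ proportional to $\lambda^{|w|}$, and
let $\rho_j$ be the mean of $|w|/\ell_j$ under $\nu_j$. Call a word of
length $\ell_j$ \emph{slack} if $|w|\le(\rho_{j-1}+\epsilon_j)\ell_j$.
Choose $\ell_j$ so large that:
\begin{itemize}
\item a concatenation of $\ell_j/\ell_{j-1}$ independent $\nu_{j-1}$-words
is slack with probability at least $1-\epsilon_j$;
\item $\epsilon_j\ell_j\ge2$, and $N(k)\ge2/\epsilon_j$ for all
$k>\epsilon_j\ell_j$.
\end{itemize}
Let $W_j$ consist of the concatenations of words of $W_{j-1}$ that satisfy
\begin{equation}\label{eq:cap}
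|w|\le(\rho_{j-1}+2\epsilon_j)\ell_j .
\end{equation}
Then $\nu_j$ is the product measure conditioned on \eqref{eq:cap}, and is
within $\epsilon_j$ of it in total variation. Hence
$|\rho_j-\rho_{j-1}|\le\epsilon_j$, and
$\lim\rho_j\ge\lambda/(1+\lambda)-\lambda/4>0$.

Let $X$ be the set of pairs $(y,x)$ such that, for every $j$, each
$\ell_j$-block carries a word of $W_j$. Define $\mu^J$ by choosing $y$
from the invariant measure of $Y$ and filling its $\ell_J$-blocks
independently according to $\nu_J$. Let $\mu$ be a weak limit point. It is
an invariant measure on $X$, and $\mu(x_0=1)=\lim\rho_j$. With
$z_J=\sum_{w\in W_J}\lambda^{|w|}$, we have
\[
h(\mu^J)=\frac{\log z_J}{\ell_J}+\rho_J\log\frac1\lambda,\qquad
\htop(X)\le\frac{\log|W_J|}{\ell_J}
\le\frac{\log z_J}{\ell_J}+(\rho_{J-1}+2\epsilon_J)\log\frac1\lambda .
\]
By upper semicontinuity of entropy, $\mu$ has maximal entropy.

For $J\ge j$, the law under $\mu^J$ of the $\ell_j$-block at the origin is
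within $\sum_{i>j}\epsilon_i=\epsilon_j$ of $\nu_j$. So this block fails
to be slack with probability at most $2\epsilon_j$, and the same is true
under $\mu$. Let $Q_j$ be the clopen set where the blocks at the origin of
levels $1,\ldots,j$ satisfy \eqref{eq:cap} after $x_0$ is set to $1$.
Slack blocks do so, whence $\mu^J(Q_j\setminus Q_J)\le2\epsilon_j$.

Let $U\subset\{x_0=1\}$ be clopen, and let $U'$ be obtained from it by
setting $x_0=0$. By construction, $\mu^J(U)=\lambda\mu^J(U'\cap Q_J)$.
Letting $J\to\infty$ and then $j\to\infty$, we get
\[
\mu(U)=\lambda\,\mu\Bigl(U'\cap\bigcap_jQ_j\Bigr).
\]
This is the conformality equation for changing one digit. Any two
$\T$-equivalent points $(y,x)$ and $(y,x')$ of $X$ are joined by such
changes within $X$, through $(y,\min(x,x'))$. This proves (1).

By the choice of $\ell_j$, a progression with at most $k$ terms and
difference $N(k)$ has at most $\epsilon_j\ell_j$ terms in any
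$\ell_j$-block. By the Borel-Cantelli lemma, almost every point has slack
blocks at the origin at all levels above some $j_0$. These blocks satisfy
\eqref{eq:cap} for every refilling of the progression. Once
$N(k)\ge\ell_{j_0}$, the remaining blocks at the origin contain no other
term of the progression. So the set of admissible refillings is a product
of the choices at the origin and the choices elsewhere. This proves (2).
\end{proof}

The second example shows that ``convex-Gibbs'' cannot be replaced by
``Gibbs'' in the equivalence of Theorem \ref{thm:convex}.

\begin{prop}\label{prop:SI}
There is a strongly irreducible $\ZZ^2$-subshift with a measure of maximal
entropy which is not Gibbs.
\end{prop}

\begin{proof}
Give $\ZZ^2$ the triangular lattice structure, with edges $\pm(1,0)$,
$\pm(0,1)$, $\pm(1,1)$. We use a standard fact about this graph
\cite{Tim}: if $Q$ is finite and connected and $R$ is a component of its
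complement, then the sites of $R$ adjacent to $Q$ form a connected set.

Let $\Sigma=\{0,*,1,\ldots,q\}$. A \emph{cluster} is a connected component
of the nonzero sites. Let $X$ consist of the points in which no cluster
has two stars. Patterns on disjoint, non-adjacent sets can be joined by
zeros, so $X$ is strongly irreducible.

Let $\nu_n$ be uniform on the points of $X$ which equal $1$ outside
$B_n=[-n,n]^2$. Every pattern of $X$ on $B_{n-1}$ occurs among these
points. So, by the argument of \cite{Mis}, a weak limit point $\mu$ of
$|B_n|^{-1}\sum_{u\in B_n}T_u\nu_n$ has maximal entropy.

Suppose that a finite set $Q$ is a connected component of the zeros of
$x$. Each component $R$ of $\ZZ^2\setminus Q$ contains exactly one cluster
adjacent to $Q$. For each finite $R$, replace the star of that cluster, if
it has one, by $1$. Then fill $Q$ with symbols from $\{1,\ldots,q\}$. This
gives $q^{|Q|}$ points of $X$, and each such point arises from at most
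$\prod_{R\text{ finite}}(1+|R|)$ points $x$. If $b_R$ is the number of
edges from $R$ to $Q$, then $1+|R|\le1+b_R^2\le e^{b_R}$, and
$\sum b_R\le6|Q|$. So $Q$ is a component of zeros with $\nu_n$-probability
at most $(e^6/q)^{|Q|}$.

At most $36^k$ connected sets of size $k$ contain a given site. Hence the
component of zeros at a given site has at least $m$ sites with probability
at most $p_m=\sum_{k\ge m}(36e^6/q)^k$. This event is clopen, so the bound
holds for $\mu$. If the origin is in a finite cluster, then the outer
boundary of that cluster is a connected set of zeros. For some $m\ge1$ it
contains $(m,0)$ and has at least $m$ sites. For large $q$ we have
$p_1+\sum_mp_m<1$, so the origin is in an infinite cluster with positive
probability.

Suppose that $\mu$ is Gibbs. A star may be added to any cluster which has
none. By nonsingularity and invariance, the origin is then the star of an
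infinite cluster with positive probability. Writing $u\leftrightarrow u'$
for ``in the same cluster'', we get
\[
\infty=\sum_u\mu(x_0=*,\ 0\leftrightarrow u)
=\sum_u\mu(x_{-u}=*,\ -u\leftrightarrow0)\le1,
\]
a contradiction.
\end{proof}

\section{Non-amenable groups}\label{sec:sofic}

The definition of a convex-Gibbs measure makes sense for any countable
group. Theorem \ref{thm:convex} cannot be extended to any non-amenable
group, whichever notion of entropy is used.

\begin{prop}\label{prop:nonamenable}
If $G$ is not amenable, there is a subshift with a fixed point on which no
invariant measure is convex-Gibbs for $f=0$, and every invariant measure
violates some instance of \eqref{eq:many}.
\end{prop}

\begin{proof}
There are a finite $S\subset G$ and $y\in S^G$ such that $g\mapsto y_gg$
is a two-to-one map of $G$ onto itself \cite[Theorem 4.9.2]{CC}. The set
$Y$ of all such $y$ is a subshift. Put $q=2|S|$. Let $X$ be the set of $x$
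for which some $y\in Y$ satisfies
$x_g\in\{0\}\cup(\{y_g\}\times\{1,\ldots,q\})$ for all $g$. This is a
subshift containing $0^G$.

For each $i\le q$ we have $E(0)\subset\bigcup_{s\in S}E((s,i))$. The
corresponding inequalities \eqref{eq:many}, which hold for any
convex-Gibbs measure, give $\mu[0]\le1/(q+1)$. Suppose that such a $\mu$
is invariant. Then $x$ has no zero on $S^{-1}$ with probability greater
than $1/2$. In that event, two elements $s\in S$ are such that
$x_{s^{-1}}$ has first coordinate $s$. But by invariance the expected
number of such $s$ is $1-\mu[0]\le1$.
\end{proof}

The case $m=1$ of \eqref{eq:many} does survive for sofic groups. Let
$\sigma_n:G\to\operatorname{Sym}(V_n)$ be a sofic approximation, with
$|V_n|\to\infty$. Thus, for each finite $K$, the maps $\sigma_n(g)$,
$g\in K$, behave as a free action at all but $o(|V_n|)$ vertices. For
$a\in\Sigma^{V_n}$ and $u\in V_n$ put $a^u=(a_{\sigma_n(g)u})_{g\in G}$,
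and let $P_a$ be the average of the point masses at the $a^u$. The sofic
entropy \cite{Bow} is
\[
h^\sigma(\mu)=\inf_O\ \limsup_{n\to\infty}\frac1{|V_n|}\log|\{a:P_a\in O\}|,
\]
where $O$ runs over the weak neighborhoods of $\mu$. For $f\in\SO(X)$, the
next theorem strengthens the result of \cite{BM}, which treats
$E(v)=E(w)$.

\begin{thm}\label{thm:sofic}
Let $f\in\SO(X)$. Suppose that $\mu$ maximizes $h^\sigma(\mu)+\int f\,d\mu$
among the invariant measures on $X$, and that $h^\sigma(\mu)>-\infty$. If
$E(v)\subset E(w)$, then \eqref{eq:two} holds almost everywhere.
\end{thm}

\begin{proof}
We carry out the count of Garc\'ia-Ramos and Pavlov \cite{GP} on the sets
$V_n$. Assume $v\ne w$, and let $\psi=\min_{x\in\Sigma^G}\Psi(vx,wx)$. It
suffices to prove that $\mu[w]\ge e^\psi\mu[v]$. Indeed, we may then apply
this to $v$ and $w$ extended by a common pattern on $K\setminus F$, and
let $K\uparrow G$, using martingale convergence and the continuity of
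$\Psi$.

Suppose instead that $e^\psi(\mu[v]-\epsilon)>r(\mu[w]+\epsilon)$ for some
$\epsilon>0$ and $r>1$. Along a subsequence, choose
$\Omega_n\subset\Sigma^{V_n}$ with $P_a\to\mu$ uniformly over
$a\in\Omega_n$, and $|V_n|^{-1}\log|\Omega_n|\to h^\sigma(\mu)$. Discard
the $o(|V_n|)$ vertices $u$ with $|\sigma_n(F)u|<|F|$. By greedy coloring,
split the others into $m=|F|^2+1$ classes, within each of which the sets
$\sigma_n(F)u$ are disjoint. Let $k=\lfloor\epsilon|V_n|/m\rfloor$.

For large $n$ and each $a\in\Omega_n$, some class has $s$ vertices with
$a^u\in[v]$ and $t$ vertices with $a^u\in[w]$, where
$e^\psi(s-k)\ge r(t+k)$. Otherwise, summing over the classes would
contradict the choice of $\epsilon$ and $r$. After shrinking $\Omega_n$ by
a polynomial factor, the class and the numbers $s,t$ do not depend on $a$.
Let $\Omega_n'$ be the set of configurations obtained by replacing $k$ of
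these $s$ copies of $v$ by $w$. Each arises in at most $\binom{t+k}k$
ways, so
\[
|\Omega_n'|\ge|\Omega_n|\binom sk\Big/\binom{t+k}k
\ge|\Omega_n|\,(re^{-\psi})^k .
\]

By compactness there is a measure $\mu'$ such that, for every neighborhood
$O$ of $\mu'$, the sets $\{b\in\Omega_n':P_b\in O\}$ have the same upper
exponential growth rate as $\Omega_n'$. Then $\mu'$ is a limit point of
measures $P_b$ with $b\in\Omega_n'$, so it is invariant, and
\[
h^\sigma(\mu')\ge h^\sigma(\mu)+\frac\epsilon m(\log r-\psi).
\]

We check that $\mu'(X)=1$. Fix a finite $K$, and let $b$ arise from $a$.
For all but $o(|V_n|)$ vertices $u$, the restriction of $a^u$ to
$FF^{-1}K$ extends to a point of $X$, and $b^u$ is obtained on $K$ by
replacing disjoint copies of $v$ inside $FF^{-1}K$. Since
$E(v)\subset E(w)$, making these replacements one at a time stays in $X$.

Finally, define $f_K(x)$ by evaluating $f$ after resetting the coordinates
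of $x$ outside $K$ to a fixed symbol. Let $\psi_K$ be the analogue of
$\psi$ for $f_K$. Then $f_K\to f$ uniformly, and $\psi_K\to\psi$ by
\eqref{eq:osc} and dominated convergence. Each replacement changes
$\sum_uf_K(a^u)$ by at least $\psi_K$, apart from $o(|V_n|)$ replacements
whose effect is bounded. Passing to the limit in $n$ and then in $K$ gives
$\int f\,d\mu'\ge\int f\,d\mu+\epsilon\psi/m$. So $\mu'$ exceeds the
maximum by at least $(\epsilon/m)\log r$, a contradiction.
\end{proof}

\section{Kalikow-type subshifts}\label{sec:kalikow}

From now on $G=\ZZ$. Almost every ergodic component of an equilibrium
measure is an equilibrium measure, and mixtures of Gibbs measures are
Gibbs. So we may assume that $\mu$ is ergodic. It is enough to verify
$\mu_F=\gamma_F$ for $F=[0,r]$, and we do this by Corollary
\ref{cor:stable}(b).

For a sequence $x=(s_n,c_n)_{n\in\ZZ}$ of steps $s_n=\pm1$ and colors
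$c_n$ from a finite set, define positions by $\Phi_0=0$ and
$\Phi_{n+1}=\Phi_n+s_n$. The Kalikow-type subshift $\widehat X$ over a
full shift consists of the sequences in which $\Phi_i=\Phi_j$ implies
$c_i=c_j$. The map $\Phi_n\mapsto c_n$ is the \emph{scenery} of $x$.

\begin{prop}
Every equilibrium measure for $f\in\SO(\widehat X)$ is Gibbs.
\end{prop}

\begin{proof}
Let $\theta=\int s_0\,d\mu$, and let $v\in A_F(x)$. Suppose first that
$\theta>0$; the case $\theta<0$ is symmetric. For almost every $x$, the
positions of $vx$ at nonnegative times are at least some $-L$. A left
perturbation $z$ with spacing $N$ satisfies
\[
\Phi_{-n}(z)\le\Phi_{-n}(x)+2(r+1)(n+r)/N .
\]
By the ergodic theorem, for large $N$ this is less than $-L$ for all
$n\ge N-r$. So two times at which $vz$ has the same position are either
both negative, where $vz=z$, or both greater than $r-N$, where $vz=vx$.
Hence $vz\in\widehat X$.

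Now let $\theta=0$. By Atkinson's recurrence theorem \cite{Atk}, almost
surely every visited site is visited infinitely often in both directions
of time. We claim that the walk visits all of $\ZZ$.

Suppose, say, that it is bounded above. Then there is a word $u$ on some
$[0,j-1]$, with total displacement zero, such that with positive
probability $x\in[u]$ and $\max\Phi=0$. Let $w_c$ be the word of length
$j$ with steps $+1,-1,+1,\ldots$, which shows the first color of $u$ at
even times and the color $c$ at odd times. Then
$E(u)\subset\bigcup_cE(w_c)$. By \eqref{eq:many}, with positive
probability the site $1$ is visited during $[0,j-1]$ and at no other time.
This contradicts recurrence, and proves the claim.

So the past of $x$ determines a scenery $\eta$ on all of $\ZZ$. For
$u\in A_F(x)$, the point $ux$ has the same scenery, and its positions
after time $r$ are those of $x$ shifted by some $d_u$. Hence $\eta$ is
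invariant under translation by $d_u$. A right perturbation $z$ also has
scenery $\eta$, and $u=z_F$ lies in $A_F(x)$ for large $N$, by
\eqref{eq:closed}. Passing from $z$ to $vz$ shifts the positions after
time $r$ by $d_v-d_u$. So $vz$ is consistent with $\eta$, and
$vz\in\widehat X$.
\end{proof}

\section{$\beta$-shifts}\label{sec:beta}

Let $\beta>1$, and let $\omega=\omega_0\omega_1\cdots$ be the quasi-greedy
expansion of $1$ in base $\beta$. It has $\omega_0\ne0$ and infinitely
many nonzero digits. The subshift $X_\beta$ consists of the sequences with
$x_{[i,\infty)}\preceq\omega$ for all $i$, in lexicographic order. Its
topological Gibbs relation is trivial for a residual set of $\beta$
\cite{Mey}. Uniqueness of equilibrium measures for regular potentials is
treated in \cite{Wal,CT}.

\begin{prop}
Every equilibrium measure for $f\in\SO(X_\beta)$ is Gibbs.
\end{prop}

\begin{proof}
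Any digit may be replaced by $0$. By \eqref{eq:many}, each nonzero digit
has conditional probability at most
$\theta=(1+e^{-\|\delta\|_1})^{-1}<1$. So a cylinder with $m$ nonzero
digits has measure at most $\theta^m$.

This has two consequences for almost every $x$. First, no tail of $x$ is a
tail of $\omega$. Second, $x_{[i,-1]}$ is a prefix of $\omega$ for only
finitely many $i<0$. Otherwise, let $-p$ be the last nonzero position
before $0$. For infinitely many $m$, the prefix of $\omega$ that ends with
its $m$th nonzero digit would occur in $x$, ending at $-p$. For each $p$
this has probability zero, by the Borel-Cantelli lemma.

Let $v\in A_F(x)$. Only finitely many $i\le r$ are such that
$(vx)_{[i,r]}$ is a prefix of $\omega$, and
$(vx)_{[i,\infty)}\ne\omega$ for each of them. So there is an $M$ with
$(vx)_{[i,M]}\prec\omega_{[0,M-i]}$ for all $i\le r$. If $z$ is a right
perturbation with spacing $N>M$, the same strict inequalities hold for
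$vz$. The tails of $vz$ starting after $r$ are tails of $z$. Hence
$vz\in X_\beta$.
\end{proof}

\section{The Dyck shift}\label{sec:dyck}

The alphabet consists of opening and closing brackets of finitely many
types, at least two. Define heights by $s_0=0$ and $s_{n+1}=s_n\pm1$,
according as $x_n$ opens or closes. An opening bracket at $i$ is
\emph{matched} with the first $j>i$ such that $s_{j+1}=s_i$. The Dyck
shift $X_{\mathrm D}$ consists of the sequences in which matched brackets
have the same type.

\begin{prop}
Every equilibrium measure for $f\in\SO(X_{\mathrm D})$ is Gibbs.
\end{prop}

\begin{proof}
Put $p(x)=-\inf_{n\le0}s_n$ and $q(x)=-\inf_{n\ge0}s_n$. Thus $p$ counts
the opening brackets left unmatched within $(-\infty,-1]$, and $q$ the
closing brackets left unmatched within $[0,\infty)$. By ergodicity, each
is almost surely finite or almost surely infinite.

\emph{Exactly one of $p,q$ is finite.} By symmetry, let $p=\infty$ and
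$q<\infty$. For $v\in A_F(x)$, choose $M$ so that $x_{[-M,-1]}$ has at
least $q(vx)$ unmatched opening brackets. Let $z$ be a left perturbation
with spacing $N>M+r$. Every matched pair of $vz$ lies in $[-M,\infty)$,
where $vz=vx$, or in $(-\infty,-1]$, where $vz=z$. So
$vz\in X_{\mathrm D}$.

\emph{Both are infinite.} Let $(i_k,j_k)$, $k\ge1$, be the matched pairs
with $i_k<0\le j_k$, from the inside out, and let $t_k$ be their types.
The type of a matched pair $(i,j)$ may be changed in any point which
agrees with $x$ between $i$ and $j$. Apply Corollary \ref{cor:stable}(a)
to the set $\{i,j\}$. It shows that, given the heights and all other
coordinates, each type has probability at most
$(1+e^{-2\|\delta\|_1})^{-1}<1$. So $(t_k)$ equals any given sequence with
probability zero, and almost surely it is not eventually periodic.

Let $v\in A_F(x)$, and suppose that the heights of $vx$ after $F$ exceed
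those of $x$ by $d$. For large $k$, the position $j_k$ is matched with
$i_{k-d}$ in $vx$. Hence $t_k=t_{k-d}$ for large $k$, which forces $d=0$.
So some pair $(i_k,j_k)$ encloses $F$ and is matched in $ux$ for all
$u\in A_F(x)$. For $z$ near $x$ we have $z_F\in A_F(x)$, by
\eqref{eq:closed}. The matched pairs of $vz$ within $[i_k,j_k]$ are then
those of $vx$, and the others are matched pairs of $z$. So
$vz\in X_{\mathrm D}$.

\emph{Both are finite.} We show that this cannot happen. The height has a
minimum, which by Poincar\'e recurrence is attained infinitely often in
both directions. So almost surely every bracket is matched. With positive
probability $s_1$ is the minimum. Then $x_0$ closes, and $x_{[1,\infty)}$
has no closing bracket unmatched within it. Take $F=\{0\}$. In any left
perturbation of such an $x$, the symbol at $0$ may be replaced by an
opening bracket. By Corollary \ref{cor:stable}(a), with positive
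probability $x_0$ opens and $x_{[1,\infty)}$ has no closing bracket
unmatched within it. The bracket at $0$ is then unmatched, a
contradiction.
\end{proof}

\end{document}
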